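# Tight contact structures on Seifert surface complements of alternating links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kálmán and Mathews showed that the complement of the standard Seifert surface of a positive special alternating link carries one tight contact structure for each hypertree. We treat all non-split alternating links, and more generally homogeneous links. The tight structures with nonzero contact invariant correspond to choices of a hypertree for each positive block of the diagram and a vertex of the hypertree polytope for each negative block. They are exactly the structures that embed in the standard 3-sphere, and we determine which of them are universally tight. For positive links there are no other tight structures. By contrast, every tight contact handlebody embeds in a tight structure on the Seifert surface complement of some negative special alternating knot.

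## 1 Introduction

### 1.1 Overview

This paper extends the Kálmán–Mathews classification from one family of special alternating links to all alternating links, and identifies the part of it that cannot be extended.

Let $G$ be a connected plane bipartite graph with at least one edge. Replacing its vertices by discs and its edges by negatively half-twisted bands gives a Seifert surface $F_G$. Its boundary $L_G$ is a special alternating link whose crossings are all positive. For any Seifert surface $F$ with boundary $L$, write $(M_F,L)$ for the sutured manifold obtained by cutting $S^3$ along $F$. We abbreviate $M_{F_G}$ to $M_G$.

Kálmán and Mathews [KM] proved that the isotopy classes of tight contact structures on $(M_G,L_G)$ correspond bijectively to the set $B(G)$ of *hypertrees*. These are the lattice points of a polytope $\mathcal Q(G)$, and their number is the leading coefficient of the Alexander polynomial of $L_G$. (We always take this coefficient in absolute value.) All these contact structures embed in the standard $S^3$, and their contact invariants form a basis of sutured Floer homology.

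The surface of a general alternating diagram is a Murasugi sum of surfaces $F_G$ and their mirror images $\bar F_G$. Reflection reverses orientation, so [KM] does not describe the positive contact structures on the mirror image $(\bar M_G,\bar L_G)$. Honda's classification on solid tori [Ho00] shows that the answer changes: if $G$ is a cycle of length $2n\ge4$, then $M_G$ carries $n$ tight structures and $\bar M_G$ carries two. Li and Zhang [LZ] have since treated solid tori with arbitrary sutures. We know of no earlier treatment of $\bar M_G$ in general.

Call $F_G$ a *positive block* and $\bar F_G$ a *negative block*. Let $F$ be an iterated Murasugi sum of blocks with graphs $G_1,\dots,G_q$. Seifert's algorithm produces such a surface from every connected homogeneous diagram [Cr], and in particular from every connected alternating or positive diagram. A tuple $\mathbf f=(f_1,\dots,f_q)\in\prod_i B(G_i)$ is *admissible* if $f_i$ is a vertex of $\mathcal Q(G_i)$ whenever the $i$th block is negative.

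**Theorem 1.1.** *Each tight contact structure $\xi$ on $(M_F,L)$ determines a tuple $\mathbf f(\xi)\in\prod_iB(G_i)$. Two such structures have the same tuple exactly when they have the same spin-c structure. Every admissible tuple $\mathbf f$ arises from exactly one isotopy class $\xi_{\mathbf f}$. For a tight $\xi$, the following are equivalent:*

1. *$\mathbf f(\xi)$ is admissible;*
2. *the contact invariant $c(\xi)$ is nonzero;*
3. *$(M_F,\xi)$ admits a contact embedding in the standard tight $S^3$.*

Thus the number of tight structures with nonzero invariant is
$$\prod_{i\text{ positive}}|B(G_i)|\ \cdot\prod_{i\text{ negative}}|\operatorname{Vert}\mathcal Q(G_i)|.$$
The case of a single positive block is the result of [KM]. We can now say exactly when all of its conclusions persist.

**Corollary 1.2.** *The contact invariants span $SFH(-M_F,-L)$ if and only if every hypertree of every negative block is a vertex. In that case they form a basis, and the number of all tight contact structures on $(M_F,L)$ is the leading coefficient of the Alexander polynomial of $L$. This holds for every connected positive diagram.*

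Vertices have a meaning for positive blocks too.

**Theorem 1.3.** *The structure $\xi_{\mathbf f}$ is universally tight if and only if every $f_i$ is a vertex.*

One would like theorem 1.1 to list all tight structures for every alternating link. It does not, and the next theorem shows that a complete list would contain the classification on every sutured handlebody. Write $\mathcal T$ for the set of isotopy classes of tight contact structures.

**Theorem 1.4.** *Let $(H,\gamma)$ be a sutured handlebody carrying a tight contact structure. There is a graph $G$, with $\bar L_G$ a knot, such that $(H,\gamma)$ is obtained from $(\bar M_G,\bar L_G)$ by cutting along convex discs, and regluing defines an injection*
$$\mathcal T(H,\gamma)\longrightarrow\mathcal T(\bar M_G,\bar L_G).$$

**Corollary 1.5.** *For every $N$, the Seifert surface complement of some special alternating knot carries $N$ pairwise non-isotopic universally tight contact structures, all with the same spin-c structure and all with vanishing contact invariant.*

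We do not enumerate the tight structures with vanishing invariant.

As in [KM], we cut along the faces of $G$ and apply Honda's gluing theorem. Murasugi sums are handled with Gabai's decomposing disc [Ga], and our operations on chord diagrams are those studied in [Ma]. The new ingredients are a folding procedure for negative blocks and a pattern of four hexagonal faces through which no nontrivial bypass can pass.

### 1.2 Organisation of the paper

Section 2 collects the contact topology we use. Section 3 recalls hypertrees and proves two combinatorial lemmas, one about vertices and one about the remaining hypertrees. Section 4 treats a single negative block. In section 5 we pass to Murasugi sums and prove theorems 1.1 and 1.3 and corollary 1.2. Section 6 proves theorem 1.4 and corollary 1.5.

## 2 Contact topology background

We use convex surfaces and bypasses as in [Ho00] and [KM, section 2]. Numbered references to [KM] are to its 2017 arXiv version.

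### 2.1 Chord diagrams

Consider a disc with boundary $\mathbb R/2n\mathbb Z$. The integer points are *corners* and the half-integer points are *marked points*. A *chord diagram* $Y$ joins the marked points in pairs by $n$ disjoint arcs. It is *short at* the corner $p$ if it joins $p-\frac12$ to $p+\frac12$. It is *extremal* if it is short at every second corner. We write $\sigma Y$ for the rotation of $Y$ by $+1$.

For $n\ge2$, we form $\operatorname{cap}_pY$ by joining $p\pm\frac12$ with an arc outside the disc and enlarging the disc to contain it. The result is a chord diagram with $n-1$ chords, except that a closed curve also appears when $Y$ is short at $p$.

If the corners are coloured alternately violet and emerald, the regions of $Y$ inherit colours. The *Euler number* $e(Y)$ is the Euler characteristic of the violet part minus that of the emerald part. We have $e(\sigma Y)=-e(Y)$. An extremal diagram is the only chord diagram with its Euler number.

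Two diagrams $Y,A$ are *complementary* if drawing one inside and one outside the disc gives a single circle $Y\cup A$.

**Lemma 2.1.**

1. *Both $\sigma A$ and $\sigma^{-1}A$ are complementary to $A$.*
2. *For $n\ge2$, the diagram $A$ has a complement that is short at $p$ if and only if $A$ is not short at $p$.*
3. *A chord diagram is determined by its set of complements.*

*Proof.* Part 1 is standard; see [KM, section 2.6]. The complements of $A$ that are short at $p$ correspond to the complements of $\operatorname{cap}_pA$. Together with part 1, this gives part 2.

By part 2, two diagrams with the same complements are short at the same corners. Let $p$ be such a corner. Capping at $p+1$ simply erases this short chord from each diagram. The capped diagrams again have the same complements, so part 3 follows by induction. ∎

### 2.2 Cylinders and Honda's theorem

A sutured ball carries a tight contact structure exactly when its suture is connected, and that structure is unique [El]. Attaching a bypass to a tight ball gives a tight ball provided the suture stays connected [KM, section 2.4].

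Let $\mathcal M(Y,A)$ be the cylinder with $Y$ on the bottom, $A$ on the top, and a vertical suture over each corner. We direct the boundary of a horizontal disc so that edge-rounding joins
$$\text{bottom point }p-\tfrac12\ \longleftrightarrow\ \text{vertical suture at }p\ \longleftrightarrow\ \text{top point }p+\tfrac12.\tag{1}$$
The rounded suture is then $\sigma Y\cup A$. We use two facts from [Ma, section 3]; the first is also [KM, lemma 2.9].

- **(C1)** A tight $\mathcal M(Y,A)$ is a stack of bypasses, attached along the bottom disc, which transform $Y$ into $A$.
- **(C2)** In the tight $\mathcal M(Y,Y)$, every bypass along the top or bottom disc is trivial.

Let $S$ be a union of disjoint properly embedded discs in a sutured handlebody, each meeting the sutures. A *state* consists of a dividing set on $S$ and an isotopy class of contact structures on the manifold cut along $S$. A *transition* passes a bypass through $S$. A state is *potentially tight* if the cut-open structure is tight.

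**Theorem 2.2** (Honda [Ho02]). *Isotopy classes of tight contact structures correspond bijectively to those transition classes of states which contain only potentially tight states. If $S$ cuts the handlebody into balls and such a class consists of one state, the corresponding structure is universally tight.*

When the pieces are balls, a potentially tight state is determined by its chord diagrams.

### 2.3 Capping a cutting disc

Let $D$ be a properly embedded convex disc with chord diagram $Y$ and $n\ge2$. Its corners are the points where it meets the sutures. Regard $D$ as horizontal, so that an *upper strand* and a *lower strand* of the sutures leave each corner.

**Lemma 2.3.** *Attach a bypass to the outside of the manifold along the arc $[p-1,p+1]\subset\partial D$.*

1. *In the new sutures, the upper strands at $p-1,p$ are joined, the lower strands at $p,p+1$ are joined, and the remaining two strands are joined to each other. Inward bypass surgery along the same arc has this effect with upper and lower exchanged.*
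2. *The disc $D$ extends to a convex disc with dividing set $\operatorname{cap}_pY$.*
3. *The manifold cut along the disc changes by one bypass attachment on each side.*

*Proof.* A bypass is the product of an interval with a half-disc whose dividing set is a single arc ending on the attaching arc. Attaching it turns an invariant neighbourhood $\mathcal M(Y,Y)$ of $D$ into $\mathcal M(\operatorname{cap}_pY,\operatorname{cap}_pY)$. This gives part 2. The middle level cuts the bypass into two thinner bypasses, which gives part 3.

By (1), the top points $p\pm\frac12$ continue the strands at $p-1,p$, and the bottom points $p\pm\frac12$ continue those at $p,p+1$. Inward surgery is the mirror image of outward surgery. This gives part 1. ∎

### 2.4 Sutured Floer homology

We use coefficients in $\mathbb Z/2$ and write $\mathcal H(M)=SFH(-M,-\gamma)$ when the sutures $\gamma$ are understood. We need the following results.

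- **(F1)** The invariant $c(\xi)\in\mathcal H(M)$ lies in the summand of the spin-c structure of $\xi$. It vanishes for overtwisted structures and is nonzero for the standard $S^3$. Nonvanishing passes to submanifolds with convex boundary [HKM09, Ju16].
- **(F2)** A bypass attachment induces a linear map on $\mathcal H$ that respects contact invariants [HKM08]. It sends summands to summands according to the induced affine bijection of spin-c structures [Ju16]. The maps of a bypass triple form an exact triangle. The triangle is due to Honda; see [EVZ, section 6] and [LS].
- **(F3)** Each nonzero spin-c summand of $\mathcal H(M_G)$ has dimension one. An isomorphism of affine lattices identifies the support with $B(G)$ [JKR]. By duality [FJR], the same holds for $\mathcal H(\bar M_G)$.

## 3 Hypertrees and folding

### 3.1 Webs and hypertrees

Take disjoint discs $D_r\subset S^2$, indexed by $r\in R$, with $2n_r\ge2$ marked points on $D_r$. A *web* $W$ is a system of disjoint arcs outside the discs joining the marked points in pairs. A *configuration* $X=(X_r)$ is a choice of chord diagram on each disc. It is *connected* if $X\cup W$ is one circle. In that case the part of the circle outside $D_r$ is a chord diagram $A_r(X)$, the *outside diagram* at $r$.

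Let $G$ have violet vertices $V$, emerald vertices $E$ and faces $R$. Put a disc in each face and an arc across each edge. This gives a web $W_G$, which is the dual graph of $G$. The corners of $D_r$ are coloured like the corners of the face $r$. Conversely, every web that is connected as a graph is some $W_G$, because all its degrees are even.

For a configuration $X$ on $W_G$, let $f_X(r)$ be $n_r$ minus the number of emerald regions of $X_r$. Then
$$e(X_r)=2f_X(r)-n_r+1.$$
For each emerald region of $X_r$, join the vertices of $E$ at its corners by a path. In this way $X_r$ contributes $f_X(r)$ edges to a graph on $E$. That graph is homotopy equivalent to the emerald part of $S^2$. So $X$ is connected if and only if the graph is a tree.

By [KM, section 6], the hypertrees of the hypergraph $(E,R)$ are exactly the vectors $f_X$ with $X$ connected. We take this as the definition of $B(G)$. A connected $X$ is a tight state on $M_G$, and it represents the structure $\xi_{f_X}$ of [KM]. Since $\sum_r f_X(r)=|E|-1$, replacing $X_r$ by another complement of $A_r(X)$ leaves the hypertree unchanged.

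For $R'\subset R$, the *classes of $R'$* are those of the equivalence relation on $E$ generated by lying on a common face in $R'$. Let $\mu(R')$ be $|E|$ minus the number of classes. The function $\mu$ is submodular, and by [Po, Ka] the set $B(G)$ consists of the lattice points of
$$\mathcal Q(G)=\{x\in\mathbb R^R: x(R')\le\mu(R')\text{ for all }R'\subset R,\ \ x(R)=\mu(R)\}.$$
Here $x(R')=\sum_{r\in R'}x_r$.

Given $f\in B(G)$, call $R'$ *saturated* if $f(R')=\mu(R')$. By submodularity, saturated sets are closed under unions and intersections. There are therefore two possibilities.

- **(V)** Saturated sets separate every pair of faces. Then they contain a full flag $\emptyset=R_0\subset R_1\subset\dots\subset R_{|R|}=R$, and $f$ is a vertex.
- **(N)** No saturated set separates some pair $r\ne r'$. Then, by integrality, both $f\pm(\delta_r-\delta_{r'})$ are hypertrees, and $f$ is not a vertex.

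### 3.2 Configurations at a vertex

**Lemma 3.1.** *Let $f$ be a vertex. There are diagrams $A_r$ such that the connected configurations with hypertree $f$ are exactly those in which each $X_r$ is complementary to $A_r$. All these configurations satisfy $A_r(X)=A_r$.*

*Proof.* Take a flag as in (V), with $R_j\setminus R_{j-1}=\{r_j\}$. Suppose $X$ is connected and $f_X=f$. The edges contributed by $R_j$ form a forest with $\mu(R_j)$ edges, and hence a spanning tree on each class of $R_j$.

Consequently, once the classes of $R_{j-1}$ are contracted, the edges contributed by $X_{r_j}$ form a spanning tree on each class of $R_j$. This condition involves $X_{r_j}$ alone. Conversely, these conditions for all $j$ imply that $X$ is connected with hypertree $f$.

The configurations in question thus form a product $\prod_r\mathcal Z_r$. For any $X$ in this product, $\mathcal Z_r$ is the set of complements of $A_r(X)$. By lemma 2.1(3), $A_r(X)$ does not depend on $X$. ∎

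### 3.3 Folding

Suppose $n_r\ge2$ and some connected configuration is short at the corner $p$ of $D_r$. Push that short chord out of the disc, so that it joins two arcs of the web. The result is a web $W_{G'}$, and we call $G'$ the *fold* of $G$ at $p$.

Configurations for $G'$ are the same as configurations for $G$ that are short at $p$. This gives an injection
$$\iota:B(G')\longrightarrow B(G).$$
It is translation by $\delta_r$ if $p$ is violet, and by $0$ if $p$ is emerald.

A disc with two marked points has only one chord diagram, so it can be regarded as part of an arc. Call $G$ a *hexagon graph* if, after all such discs are absorbed into arcs, its web consists of two discs joined by six arcs. Its *middle hypertree* is the one with Euler number $0$ on both discs.

**Lemma 3.2.** *If $f\in B(G)$ is not a vertex, there is a sequence of folds from $G$ to a hexagon graph whose middle hypertree is sent to $f$.*

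*Proof.* By (N), there are connected configurations $X^\pm$ with hypertrees $f^\pm=f\pm(\delta_r-\delta_{r'})$.

Suppose a disc $D_s$ with $n_s\ge2$ has a corner $p$ at which neither $A_s(X^+)$ nor $A_s(X^-)$ is short. By lemma 2.1(2), we may change $X_s^+$ and $X_s^-$ so that both are short at $p$. Fold there. Both $f^\pm$ lie in the image of $\iota$. So does their midpoint $f$, because $B(G')$ contains all lattice points of its convex hull. Repeat this step until it is no longer possible.

At the end, for each $s$ with $n_s\ge2$, every corner is short in one of the two outside diagrams. Adjacent corners cannot be short in the same diagram. Hence $A_s(X^\pm)$ are the two extremal diagrams, and so are their complements $X_s^\pm$. It follows that
$$|f^+(s)-f^-(s)|=n_s-1,$$
and this also holds when $n_s=1$. Thus $n_r=n_{r'}=3$, and $n_s=1$ for all other $s$.

After the small discs are absorbed, an arc from $D_r$ to itself would be a chord common to $A_r(X^+)$ and $A_r(X^-)$. These diagrams share no chord, so all six arcs run to $D_{r'}$. The midpoint of $f^\pm$ is the middle hypertree. ∎

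## 4 Contact structures on negative blocks

### 4.1 From webs to sutured manifolds

Let $\Sigma=S^2\setminus\bigcup_r\operatorname{Int}D_r$. Splitting $S^3$ open along $\Sigma$ gives a handlebody. Its boundary consists of an upper and a lower copy of $\Sigma$, and the discs $D_r$ cut it into two balls $M^+$ and $M^-$.

Let $W^+,W^-$ be webs whose checkerboard colourings agree on $\partial\Sigma$. Draw $W^+$ on the upper copy of $\Sigma$, moving each endpoint $p+\frac12$ to the corner $p$. Draw $W^-$ on the lower copy, moving each endpoint $p-\frac12$ to $p$. The arcs join up to form sutures. Denote the resulting sutured handlebody by $M(W^+,W^-)$.

**Lemma 4.1.** *Put a configuration $Y$ on the cutting discs of $M(W^+,W^-)$.*

1. *The rounded suture on $M^\pm$ is $\sigma^{\pm1}Y\cup W^\pm$.*
2. *Suppose both sutures are connected, with outside diagrams $A_r^\pm$ at $r$. Then $M^+\cong\mathcal M(Y_r,A_r^+)$ with $D_r$ as the bottom disc, and $M^-\cong\mathcal M(A_r^-,Y_r)$ with $D_r$ as the top disc.*
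3. *$(\bar M_G,\bar L_G)=M(W_G,W_G)$.*

*Proof.* By (1), rounding in $M^+$ joins the point $p-\frac12$ of $Y_r$ to the upper strand at $p$. That strand is the arc of $W^+$ ending at $p+\frac12$. The computation for $M^-$ is symmetric. This proves parts 1 and 2.

In $M_G$, rounding joins chords straight across the edges of $G$ [KM, lemma 6.1]. So the upper strand of $L_G$ at $p$ is the arc of $W_G$ ending at $p-\frac12$, and the lower strand is the arc ending at $p+\frac12$. Reflection in $S^2$ exchanges upper and lower strands, which gives part 3. ∎

Thus potentially tight states on $\bar M_G$ are the configurations $Y$ for which *both* $\sigma Y$ and $\sigma^{-1}Y$ are connected. We call $f_{\sigma Y}=f_{\sigma^{-1}Y}$ the hypertree of $Y$.

Up to one overall sign, the Euler class evaluates on $D_r$ as $e(\sigma Y_r)$. Intersection with the discs identifies $H_1(\bar M_G)$ with $\{x\in\mathbb Z^R:x(R)=0\}$. Changing a spin-c structure by $h$ changes its Euler class by $2h$. Hence spin-c structures can be labelled $\mathfrak s_f$, affinely and bijectively, by the integer vectors $f$ with $f(R)=|E|-1$, so that a state with hypertree $f$ lies in $\mathfrak s_f$. In particular, every tight structure on $\bar M_G$ has a well-defined hypertree.

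Lemma 4.1(2) and (C1) give the following.

**Lemma 4.2.** *Suppose a tight structure on $\bar M_G$ is represented by $Y$. Then it is also represented by the configuration obtained by replacing any one $Y_r$ with $A_r(\sigma Y)$.* ∎

### 4.2 Scheme of the proof

A fold removes a bypass from $M_G$, but it adds a bypass to $\bar M_G$. At a vertex, we can fold $\bar M_G$ all the way to a standard contact handlebody without losing tightness. At any other hypertree, we fold to a hexagon graph, where the structure must be overtwisted. The exact triangle shows that these folds lose no Floer-theoretic information, so the original invariant was already zero.

We begin with the effect of a single fold.

**Lemma 4.3.** *Let $G'$ be the fold of $G$ at the corner $p$ of $D_r$.*

1. *Attaching a bypass to $\bar M_G$ along $[p-1,p+1]$ gives $\bar M_{G'}$. It replaces $Y_r$ by $\operatorname{cap}_pY_r$ and sends $\mathfrak s_{\iota f'}$ to $\mathfrak s_{f'}$.*
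2. *$M_G$ is obtained from $M_{G'}$ by a bypass attachment that takes $\xi_{f'}$ to $\xi_{\iota f'}$. Its bypass triple is the mirror image of the one in part 1.*

*Proof.* In $\bar M_G$, the upper strands at $p-1,p$ are the arcs of $W_G$ ending at $p\pm\frac12$. So are the lower strands at $p,p+1$. By lemma 2.3, the bypass joins these arcs on both levels, which gives $M(W_{G'},W_{G'})$.

If $p$ is violet, capping raises $e(Y_r)$ by one, and so lowers $e(\sigma Y_r)$ by one. Deleting a short chord at $p$ from a diagram $X_r$ likewise lowers $e(X_r)$ by one. If $p$ is emerald, both signs are reversed. This proves the claim about spin-c structures.

By reflection, inward surgery along the same arc changes $L_G$ into $L_{G'}$. Represent $\xi_{\iota f'}$ by a configuration that is short at $p$. The short chord provides a bypass inside $M_G$ along this arc [Ho00, proposition 3.18]. Removing the bypass deletes the chord and leaves the tight structure $\xi_{f'}$. ∎

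### 4.3 Vertices

A *standard contact handlebody* is one built from tight balls and contact 1-handles. It embeds in the standard $S^3$ as a neighbourhood of a Legendrian graph.

**Proposition 4.4.** *For each vertex $f$ of $\mathcal Q(G)$, exactly one tight contact structure $\bar\xi_f$ on $\bar M_G$ has hypertree $f$. It embeds, by a homotopy equivalence, in a standard contact handlebody.*

*Proof.* Let $A=(A_r)$ be as in lemma 3.1. By lemmas 2.1(1) and 3.1, both $\sigma^{\pm1}A$ are connected with hypertree $f$. So $A$ is a potentially tight state. Let $\bar\xi_f$ be the contact structure it defines.

Suppose a tight structure with hypertree $f$ is represented by $Y$. Then $A_r(\sigma Y)=A_r$ for every $r$, by lemma 3.1. Apply lemma 4.2 to the discs one at a time. The outside diagrams never change, so we arrive at the state $A$. This proves uniqueness.

It remains to construct the embedding, which also proves tightness. We use induction on $\sum_r n_r$. If every $n_r=1$, then $\bar\xi_f$ consists of two tight balls joined by contact 1-handles.

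Otherwise choose $r$ with $n_r\ge2$, and a corner $p$ at which $A_r$ is not short. By lemma 2.1(2) we may fold at $p$, and $f=\iota f'$ for some $f'\in B(G')$. Since $\iota$ is a translation into $B(G)$, the hypertree $f'$ is a vertex. Its outside diagrams are
$$A'_r=\operatorname{cap}_pA_r,\qquad A'_s=A_s\quad(s\ne r).$$
The bypass of lemma 4.3(1) changes the configuration $A$ into exactly $A'$. Each ball acquires one bypass, by lemma 2.3(3). Its suture stays connected, because $\sigma^{\pm1}A'$ is connected. Both balls therefore remain tight, and the enlarged structure is $\bar\xi_{f'}$. The induction hypothesis applies to it. ∎

### 4.4 The remaining hypertrees

On a disc with six marked points, relabel the points $0,\dots,5$ in the positive direction. The diagrams of Euler number zero are
$$H_0=\{03,12,45\},\qquad H_1=\{14,23,50\},\qquad H_2=\{25,34,01\}.$$
We read the indices modulo $3$, so that $\sigma H_i=H_{i+1}$. The complements of $H_i$ are exactly the two diagrams $H_j$ with $j\ne i$.

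**Lemma 4.5.** *If $G$ is a hexagon graph, no tight structure on $\bar M_G$ has the middle hypertree.*

*Proof.* Transport the labels from the first hexagonal disc to the second along the web. On the second disc they run in the negative direction. If $Y=(H_i,H_j)$, then
$$\sigma Y=(H_{i+1},H_{j-1}),\qquad \sigma^{-1}Y=(H_{i-1},H_{j+1}).$$
Both are connected exactly when $i=j$. If $(H_i,H_i)$ represented a tight structure, then by lemma 4.2 so would $(H_{i-1},H_i)$. But the latter is not potentially tight. ∎

**Lemma 4.6.** *Let $G'$ be a fold of $G$, and let $f'\in B(G')$. The bypass map $\psi:\mathcal H(\bar M_G)\to\mathcal H(\bar M_{G'})$ is injective on the summand of $\mathfrak s_{\iota f'}$.*

*Proof.* We first identify the support of $\mathcal H(\bar M_G)$. By proposition 4.4 and (F1), it contains $\mathfrak s_f$ for every vertex $f$. By (F3), it contains all lattice points of its convex hull and has $|B(G)|$ elements. So it equals $\{\mathfrak s_f:f\in B(G)\}$. The same argument applies to $G'$.

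Next consider the positive blocks. By lemma 4.3(2) and [KM, theorem 1.3], the bypass map $\mathcal H(M_{G'})\to\mathcal H(M_G)$ sends a basis injectively into a basis. The third group in its exact triangle therefore has dimension $|B(G)|-|B(G')|$.

Dimensions are unchanged by reflection, so the third group in the triangle of $\psi$ has this dimension as well. Exactness gives
$$|B(G)|-|B(G')|=\dim\ker\psi+\dim\operatorname{coker}\psi=|B(G)|-|B(G')|+2\dim\operatorname{coker}\psi.$$
Hence $\psi$ is onto. By lemma 4.3(1), the only summand mapping to that of $\mathfrak s_{f'}$ is that of $\mathfrak s_{\iota f'}$. Both have dimension one, so the map between them is an isomorphism. ∎

**Proposition 4.7.** *If the hypertree of a tight structure $\xi$ on $\bar M_G$ is not a vertex, then $c(\xi)=0$.*

*Proof.* Take the folds of lemma 3.2 and attach the corresponding bypasses to $\xi$. The result is a contact structure in the middle spin-c class of a hexagon graph. It is overtwisted by lemma 4.5, so its invariant vanishes. By lemma 4.6, the composite of the bypass maps is injective on the summand containing $c(\xi)$. ∎

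## 5 Murasugi sums

### 5.1 Cutting along the summing disc

**Proposition 5.1.** *Let $F$ be a Murasugi sum of connected Seifert surfaces $F_1,F_2$ whose complements are handlebodies. Gluing along a disc gives a bijection*
$$\mathcal T(M_{F_1})\times\mathcal T(M_{F_2})\longrightarrow\mathcal T(M_F).$$
*The structure obtained from $(\xi_1,\xi_2)$ embeds, by a homotopy equivalence, in the manifold formed by joining $\xi_1$ and $\xi_2$ with a contact 1-handle.*

*Proof.* The complement of the summing polygon in the summing sphere is a separating disc $D\subset M_F$. With a suitable orientation, sutured decomposition along $D$ gives $M_{F_1}\sqcup M_{F_2}$ [Ga]. In convex terms, this is the result of cutting along $D$ with one of the extremal diagrams, say $Z$ [HKM02].

Every other chord diagram has a different Euler number and would make the two pieces unbalanced. So every potentially tight state has diagram $Z$. Removing a bypass from a tight piece again leaves the diagram $Z$, and such a bypass is trivial. Thus transitions change neither the diagram nor the structures on the pieces. Theorem 2.2 gives the bijection.

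Suppose $Z$ has more than one chord. Apply lemma 2.3 at a corner $p$ where $Z$ is not short. The diagram $Z$ is short at $p\pm1$. By (1), it therefore already joins the upper strands at $p-1,p$ in one piece, and the lower strands at $p,p+1$ in the other. The two bypasses of lemma 2.3(3) are consequently trivial.

So the pieces are unchanged, while $Z$ is replaced by an extremal diagram with one chord fewer. Repeat until one chord remains. Gluing along a disc with one chord is the attachment of a contact 1-handle. ∎

### 5.2 Concluding the proof

*Proof of theorem 1.1.* By proposition 5.1, a tight structure $\xi$ on $M_F$ is the same as a tuple of tight structures on the complements of the blocks. Let $\mathbf f(\xi)$ be the tuple of their hypertrees.

The group $H_1(M_F)$ is the direct sum of the first homology groups of the pieces. The difference of the spin-c structures of two tight structures is the sum of the differences on the pieces. So the tuple and the spin-c structure determine each other. Existence and uniqueness for admissible tuples follow from [KM, theorem 1.1] and proposition 4.4.

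Suppose $\mathbf f(\xi)$ is admissible. Each piece embeds in the standard $S^3$, by [KM, proposition 7.1] or proposition 4.4. Two embedded handlebodies can be shrunk into disjoint Darboux balls and then joined by a contact 1-handle along a Legendrian arc. By proposition 5.1 and induction, $\xi$ embeds. Thus (1) implies (3).

By (F1), (3) implies (2). Finally, if $c(\xi)\ne0$, then every piece has nonzero invariant by (F1). Proposition 4.7 then shows that $\mathbf f(\xi)$ is admissible. ∎

*Proof of corollary 1.2.* Sutured Floer homology is multiplicative under Murasugi sum [Ju08], so $\dim\mathcal H(M_F)=\prod_i|B(G_i)|$. The Seifert matrix of $F$ is block triangular, and its diagonal blocks have determinants $\pm|B(G_i)|$. So this product is also the leading Alexander coefficient.

The invariants $c(\xi_{\mathbf f})$ are nonzero and lie in distinct summands, and all other contact invariants vanish. Hence the invariants span exactly when every tuple is admissible. In that case theorem 1.1 accounts for every tight structure. ∎

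### 5.3 Universal tightness

Free groups are residually finite. So a contact handlebody is universally tight exactly when all its finite covers are tight.

*Proof of theorem 1.3.* The pieces of $M_F$ are $\pi_1$-injective, and contact 1-handles preserve tightness [Co]. Lifting the embedding of proposition 5.1 to finite covers, we see that $\xi_{\mathbf f}$ is universally tight exactly when each piece is.

Finite covers of standard contact handlebodies are standard. By proposition 4.4, the negative pieces are therefore universally tight. It remains to consider $\xi_f$ on $M_G$.

Suppose $f$ is a vertex, and let $A_r$ be as in lemma 3.1. Cut a finite cover into balls along the lifts of the discs $D_r$. Consider the states in which all balls are tight and each lift of $D_r$ carries a complement of $A_r$. The lifted contact structure is represented by such a state.

In a transition from such a state, the ball that loses the bypass stays tight. So the new diagram is again complementary to $A_r$. By lemma 3.1 the ball that gains the bypass has connected suture, and so it stays tight too. This set of states is thus closed under transitions, and the cover is tight by theorem 2.2.

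Suppose $f$ is not a vertex. By lemmas 3.2 and 4.3(2), removing bypasses from $\xi_f$ leaves the middle structure of a hexagon graph. Cut it along its discs with one chord. We obtain a $\pi_1$-injective solid torus with two sutures, whose meridian disc has three chords and Euler number zero. This solid torus is not universally tight [Ho00, proposition 5.1], so neither is $\xi_f$. ∎

## 6 Embedding arbitrary handlebodies

In $\bar M_G$ the upper and lower webs coincide, whereas in a general sutured handlebody they differ. We create the difference by inserting extra discs whose diagrams can never change.

### 6.1 Rigid tiles

A *tile* is a disc $\Delta$ with marked boundary points, together with:

- finitely many inner discs $D_s$, each carrying a chord diagram $Y_s$;
- disjoint arcs joining all the marked points of $\Delta$ and of the $D_s$ in pairs.

We require that filling the inner discs with $\sigma^{\pm1}Y_s$ produces chord diagrams $T^\pm$ on $\Delta$, with no closed curves. These are the upper and lower *fillings*, and $(T^+,T^-)$ is the *type* of the tile.

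The tile is *upper rigid* if, whenever its upper filling is closed up outside $\Delta$ to a single circle, the outside diagram at every inner disc $D_s$ equals $Y_s$. *Lower rigid* is defined in the same way, and *rigid* means both. A tile assembled from upper rigid tiles and arcs is upper rigid, and likewise for lower rigid.

Draw a disc with six marked points so that $2,3,4$ run down its left side and $1,0,5$ run down its right side. Two such discs are put *in series* by joining the points $1,0,5$ of the left disc to the points $2,3,4$ of the right disc. For this product $H_0$ is the identity. Tracing arcs gives $H_1H_1=H_1$ and $H_2H_2=H_2$, with no closed curves.

**Lemma 6.1.** *For all $i\ne j$ there is a rigid tile of type $(H_i,H_j)$. When $j=i+1$, four hexagonal inner discs suffice.*

*Proof.* Suppose $H_2H_2$ is closed up to a single circle. The outside diagram at either factor is then $H_0$ or $H_1$. At the left factor it contains the chord $50$, supplied by the chord $34$ of the right factor. At the right factor it contains $23$, supplied by the chord $01$ of the left factor. So both outside diagrams are $H_1$.

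Similarly, suppose $H_1H_1$ is closed up to a single circle. The outside diagrams at the two factors contain $01$ and $34$ respectively, so both are $H_2$.

Let $\mathsf A$ consist of two inner discs in series, each carrying $Y=H_1$. Its type is
$$(H_2H_2,\ H_0H_0)=(H_2,H_0).$$
It is upper rigid by the first paragraph. In its lower filling both factors are the identity, so each inner disc has the same outside diagram as $\mathsf A$ itself.

Rotate $\mathsf A$ by one step, obtaining a tile of type $(H_0,H_1)$. Let $\mathsf B$ consist of two copies of this tile in series. Then $\mathsf B$ has type $(H_0,H_1)$ and is upper rigid.

Close up the lower filling of $\mathsf B$ to a single circle. By the second paragraph, each rotated copy of $\mathsf A$ has outside diagram $H_2$. In the original labelling of $\mathsf A$ this diagram is $H_1$. So every inner disc has outside diagram $H_1=Y$, and $\mathsf B$ is rigid.

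Rotations of $\mathsf B$ give all types $(H_i,H_{i+1})$. Putting the types $(H_0,H_1)$ and $(H_2,H_0)$ in series gives $(H_2,H_1)$, and its rotations give the remaining types. ∎

**Lemma 6.2.** *If $T^+$ and $T^-$ are chord diagrams on the same disc with the same Euler number, there is a rigid tile of type $(T^+,T^-)$.*

*Proof.* We use induction on the number $n$ of chords. For $n=1$, take a single arc. If the two diagrams are short at a common corner, delete that chord, apply the induction hypothesis, and restore the chord as an arc.

In general, the two diagrams have the same number of regions of each colour. Choose a colour occupying at least half of the $n+1$ regions. These regions have $n$ corners in total, so one of them has a single corner. Thus $T^+$ and $T^-$ are short at corners of the same colour, which lie an even distance apart.

We can slide a short chord of the upper filling without changing the lower filling. Let $a,b,c,d$ be consecutive marked points, with $ab$ a chord of the upper filling. On the three strands leaving $b,c,d$, insert a rigid tile of type $(H_1,H_0)$ or $(H_2,H_0)$, so that its lower filling consists of three parallel strands. Choose the type whose upper filling joins inner $b$ to inner $c$, inner $d$ to outer $b$, and outer $c$ to outer $d$.

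In the new upper filling, the short chord is $cd$, and the old ends $c,d$ have moved to $a,b$. No closed curve appears. The other type of tile slides a short chord two steps in the opposite direction.

Let $T$ be obtained from $T^+$ by sliding its chosen short chord to the chosen corner of $T^-$. Sliding preserves the Euler number, so the first case gives a rigid tile of type $(T,T^-)$. Sliding the chord back gives a rigid tile of type $(T^+,T^-)$. ∎

### 6.2 Building the graph

*Proof of theorem 1.4.* Identify $H$ with the handlebody of section 4.1, in such a way that each cutting disc $D_r$ meets $\gamma$ transversely and nontrivially. A tight structure on $H$ gives a potentially tight state $Y$. Both balls then have connected sutures, so $\gamma$ has no closed component inside either copy of $\Sigma$. Hence
$$(H,\gamma)=M(W^+,W^-)$$
for two webs $W^\pm$. The signs of $\partial H\setminus\gamma$ give them checkerboard colourings. These agree on $\partial\Sigma$ once the lower colouring is reversed.

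Join the discs in a chain by disjoint arcs of $\Sigma$ ending at distinct corners. Since the colourings agree at the endpoints, each arc meets $W^+$ and $W^-$ in numbers of the same parity. After finger moves, it meets them in the same points. Cutting $\Sigma$ along these arcs gives a disc $\Delta$ with two chord diagrams $T^\pm$ on the same marked points.

Both circles $\sigma^{\pm1}Y\cup W^\pm$ have Euler number zero on the sphere. Moreover $e(\sigma Y_r)=e(\sigma^{-1}Y_r)$, and the colourings agree along the cuts. It follows that $e(T^+)=e(T^-)$.

Fill $\Delta$ with the rigid tile of lemma 6.2 and reglue the cuts. This gives a single web $W$ on the old discs $D_r$ and the inner discs $D_s$ of the tile. Its upper filling, together with $\sigma Y$, is one circle passing through every disc. So $W$ is connected and equals $W_G$ for some $G$. By lemma 4.1, cutting $\bar M_G$ along the discs $D_s$, with their diagrams $Y_s$, gives $(H,\gamma)$.

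Extend any potentially tight state of $H$ by the fixed diagrams $Y_s$. This gives a state of $\bar M_G$ with the same two tight balls. By rigidity and lemma 4.1(2), each ball is $\mathcal M(Y_s,Y_s)$ when viewed from $D_s$. By (C2), there is no nontrivial transition through $D_s$. The transitions through the old discs are exactly those of $H$.

Each transition class representing a tight structure on $H$ therefore extends to an entire transition class for $\bar M_G$, all of whose states are potentially tight. By theorem 2.2, tight structures extend to tight structures, and distinct ones remain distinct.

Finally, we may insert a disc with two marked points on any arc of $W$ without affecting the argument. This doubles an edge of $G$. If the corresponding crossing involves two different components of $\bar L_G$, doubling merges them. Repeating this, we make $\bar L_G$ a knot. ∎

*Proof of corollary 1.5.* Take $H=D^2\times S^1$ with $2n$ longitudinal sutures, and cut it along two meridian discs. For each chord diagram $Z$, the $S^1$-invariant structure with meridional dividing set $Z$ has both balls equal to $\mathcal M(Z,Z)$. By (C2), its transition class is a single state. The same is true of its extension to $\bar M_G$. By theorem 2.2, these extensions are universally tight and pairwise non-isotopic.

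There are $\frac1{n+1}\binom{2n}{n}$ diagrams and only $n$ possible Euler numbers. For large $n$, at least $\max(N,2)$ of the extensions therefore share a hypertree. By the uniqueness in proposition 4.4, that hypertree is not a vertex. By proposition 4.7, their invariants vanish. ∎

### 6.3 An example with 24 crossings

Start with the state $(H_i,H_i)$ from the proof of lemma 4.5, on the web of a 6-cycle. Replace each of the two discs by the four-disc rigid tile of lemma 6.1 that has the same upper and lower fillings. The new web has eight hexagonal discs and 24 arcs, so it describes a special alternating diagram with 24 crossings.

The resulting state is potentially tight and has no nontrivial transitions. It therefore defines a universally tight structure on a handlebody of genus seven.

The upper filling of the first tile and the lower filling of the second are both $H_{i+1}$. Together they form three circles. So a mixture of two connected configurations with the same hypertree is disconnected. By lemma 3.1 the hypertree is not a vertex, and the contact invariant of this structure is zero.
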